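\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations}{Notations}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}\def\N{\mathbb N}
\def\cO{\mathcal O}\def\cU{\mathcal U}\def\Zb{\overline{\mathbb Z}}
\def\fin{\triangleleft_{f.i.}}\def\Hom{{\rm Hom}}\def\Mat{{\rm M}}

\begin{document}
\title[One finite cover detects all fibered classes]{One finite cover detects all fibered classes: twisted Alexander polynomials and Novikov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be any closed $3$-manifold and let $m\ge2$. We prove that $M$ has a finite cover with the following property: for every nonzero $u\in H^1(M;\R)$, the $u$-minimal coefficient of the associated twisted Alexander polynomial is $\pm1$ if $u$ is fibered, and is divisible by $m$ if it is not. We also show that one twisted Alexander polynomial determines the Bieri--Neumann--Strebel invariant of any virtually residually poly-$\Z$ group of deficiency one, in particular of any (finitely generated free)-by-cyclic group.
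\end{abstract}
\maketitle

\section{Introduction and statement of the main result}

Let $M$ be a compact connected $3$-manifold which is either closed, or orientable with boundary a union of tori, and let $G=\pi_1(M)$. A nonzero class $u\in H^1(M;\R)=\Hom(G,\R)$ is \emph{fibered} if it contains a closed $1$-form which is nonsingular on $M$ and on $\partial M$. This paper answers the following

\smallskip
\noindent{\bf Question.} \emph{Can the whole set of fibered classes be read from the Alexander polynomial of one finite cover of $M$?}

\smallskip
The polynomials in question are defined as follows. Let $H\fin G$ be a normal subgroup of finite index and $F$ a free Abelian quotient of $G$. Then $\Delta^H_F(G)\in\Z[F]$ is the order of the $\Z[F]$-module $H_1(H;\Z[F])$, that is, the gcd of its zeroth Fitting ideal. It is defined up to $\pm F$. For $F=G/\ker u$ we write $\Delta^H(G,u)$. A nonzero $P\in\Z[G/\ker u]$ has exactly one term on which $u$ is minimal. We denote the absolute value of its coefficient by $c(P)$, set $c(0)=0$, and call $P$ \emph{$u$-monic} if $c(P)=1$.

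For integral classes, \cite{FV11} proved that twisted Alexander polynomials detect fibering, and \cite{FV13} proved that \emph{if $u$ is not fibered, then $\Delta^H(G,u)=0$ for some $H$}. For real classes, \cite{Sik23} proved that \emph{if $M$ is closed and aspherical, $G$ is virtually residually torsion-free nilpotent, and $\Delta^H(G,u)$ is $u$-monic for all $H$, then $u$ is fibered}. Recently \cite{LS} deduced from \cite{FV13} that the nonfibered classes form the closure of a union of twisted tropical varieties, taken over all integral representations with finite image. In all these results the finite quotient which witnesses nonfibering depends on the class. Question 7.3 of \cite{LS} asks about a choice which is uniform on each nonfibered face of the Thurston norm ball. For the Thurston norm itself, one representation is known to suffice when $M$ is irreducible and not a closed graph manifold \cite{FV15}.

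Our main result is the following.

\begin{theorem}\label{main}
Let $M$ be as above and let $m\ge2$ be an integer. There exists $H\fin G$ such that, for every nonzero $u\in H^1(M;\R)$,
$$c(\Delta^H(G,u))=1\ \text{ if $u$ is fibered},\qquad c(\Delta^H(G,u))\equiv0 \bmod m\ \text{ otherwise.}$$
The same then holds for every normal subgroup of finite index of $G$ contained in $H$.
\end{theorem}

The method also applies outside dimension three. A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic quotients. We denote by $\Sigma(G)\subset\Hom(G,\R)\setminus\{0\}$ the invariant of \cite{BNS}, with the sign convention of Section \ref{novikov}.

\begin{theorem}\label{defone}
Let $G$ be a virtually residually poly-$\Z$ group which has a presentation with $q$ generators and $q-1$ relators. There exists $H\fin G$ such that, for every nonzero $u\in\Hom(G,\R)$,
$$u\in\Sigma(G)\iff\Delta^H(G,u)\text{ is $u$-monic}.$$
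If $G$ is residually poly-$\Z$, then $G/H$ can be taken solvable.
\end{theorem}

\subsection*{Comments}
1) Theorem \ref{main} strengthens the theorem of \cite{Sik23} in three ways. There is no hypothesis on $G$ or on the universal cover. One subgroup, independent of $u$, replaces the family of all subgroups. Finally, ``monic'' is weakened to a congruence: for $m=2$, the class $u$ is fibered if and only if $c(\Delta^H(G,u))$ is odd.

\smallskip
2) In both theorems, the single polynomial $\Delta^H_F(G)$ with $F=H_1(G;\Z)/{\rm torsion}$ gives the answer. The set $\Sigma(G)$ is the union of the open normal cones at those vertices of its Newton polytope whose coefficient is $\pm1$ (Corollary \ref{multi}). This is the uniformity sought in \cite{LS}, for the criterion by leading coefficients, and on all faces at once.

\smallskip
3) For a fixed integral class, the vanishing given by \cite{FV13} says more than divisibility by $m$. But vanishing cannot in general be made uniform (Remark \ref{novanishing}). We obtain no bound on the index of $H$.

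\smallskip
4) Theorem \ref{defone} applies to $G=\Phi\rtimes\Z$ with $\Phi$ free of finite rank, since the groups $(\Phi/\gamma_i\Phi)\rtimes\Z$ are poly-$\Z$. The closest results we know are \cite{HK}, which detects algebraic fibering of integral classes for finitely presented subgroup separable groups using all finite quotients, and \cite{Kie20a}, which describes $\Sigma(G)$ by the polytope of a noncommutative determinant. Free-by-cyclic groups need not be subgroup separable.

\section{Sketch of the proof and content of the paper}

Following \cite{Sik23}, we translate the condition $u\in\Sigma(G)$ into the invertibility of a square matrix $A$ over the Novikov ring $\Z[G]_u$. The polynomial $\Delta^H(G,u)$ is then replaced by the determinant $D^H_u(A)$ of $A$ acting on $(\Z[G/H][G/\ker u])^n$. This is done in Sections \ref{novikov} and \ref{dimthree}, and reduces both theorems to the next one.

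Recall from \cite{Agol08} that $G$ is \emph{RFRS} if there are $H_i\fin G$, with $G=H_0\supset H_1\supset\cdots$ and $\bigcap H_i=\{1\}$, such that $H_{i+1}$ contains the kernel of $H_i\to H_1(H_i;\Q)$.

\begin{theorem}\label{matrix}
Let $G$ be finitely generated and let $A\in\Mat_n(\Z[G])$.
\begin{enumerate}
\item If $G$ is virtually residually poly-$\Z$, there exists $H\fin G$ such that, for every $u\neq0$, $A$ is invertible over $\Z[G]_u$ if and only if $D^H_u(A)$ is $u$-monic. If $G$ is residually poly-$\Z$, then $G/H$ can be taken solvable.
\item If $G$ is virtually RFRS, $p$ is a prime and $r\ge1$, there exists $H\fin G$ such that $p^r$ divides $c(D^H_u(A))$ for every $u\ne0$ such that $A$ is not invertible over $\F_p[G]_u$.
\end{enumerate}
\end{theorem}

Finitely generated torsion-free nilpotent groups are poly-$\Z$, so (1) contains the finite detectability theorem of \cite{Sik23}. It is false for residually finite groups in general (Remark \ref{BS}).

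The proof rests on one principle: an element of a division ring containing $\Z[G]$ should belong to $\Z[G]$ if all its specializations are integral. In Section \ref{approx} we formalize this and show that it detects invertibility for all $u$ at once. The expansion at the vertices of a polytope used there is close to \cite{Kie20a}. We then verify the principle in two situations.

\begin{itemize}
\item (Section \ref{poly}) For a poly-$\Z$ group, we specialize to representations with finite image. For nilpotent groups, \cite{Sik23} sends a central element to roots of unity. Here the center may be trivial, and we use instead characters of a normal Abelian subgroup which lie along an $\ell$-adic eigendirection. Specializations to finite rings were studied in \cite{Weh}, but we need characteristic zero.
\item (Section \ref{residual}) For a residually poly-$\Z$ group, we specialize to poly-$\Z$ quotients. The division ring is built in an ultraproduct, as in \cite{JZ}. The control of coefficients adapts an idea of \cite{EL}, developed in \cite{Kie20b}, \cite{OS}, \cite{FK} and \cite{Sik23}.
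\end{itemize}
Theorem \ref{matrix} is proved in Section \ref{final}.

\begin{notations}
From now on $G$ is finitely generated, $k$ is $\Z$ or $\F_p$, and $\Zb$ is the ring of algebraic integers. The letter $F$ denotes a free Abelian group of finite rank with a morphism $g\mapsto\bar g$ from $G$. This morphism need not be onto, so that $F$ can be kept when $G$ is replaced by a subgroup. An element $u\in\Hom(F,\R)$ and its pullback to $G$ have the same name. For $P\in\Z[F]$, ${\rm in}_u(P)$ is the sum of the terms of $P$ on which $u$ is minimal, and $P$ is \emph{$u$-monic} if ${\rm in}_u(P)\in\pm F$. Both ${\rm in}_u$ and $c$ are multiplicative.
\end{notations}

\section{Novikov homology and twisted determinants}\label{novikov}

\subsection{Novikov rings}
The ring $k[G]_u$ consists of the series $\sum a_gg$, $a_g\in k$, with finitely many nonzero terms in each set $\{u\le C\}$. For any ring $\cO$ we define $\cO[F]_u$ in the same way, $F$ being central. A ring morphism $\rho:k[G]\to\cO$ gives a morphism
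$$\rho_F:k[G]\to\cO[F],\qquad g\mapsto\rho(g)\bar g,$$
which extends to $k[G]_u\to\cO[F]_u$.

\begin{lemma}\label{diagonal}
Let $A\in\Mat_n(k[G])$. If ${\rm id}_F(A)$ is invertible over $(k[G])[F]_u$, then $A$ is invertible over $k[G]_u$.
\end{lemma}

\begin{proof}
An element of $(k[G])[F]_u$ is a series in the monomials $gf$. Erasing those with $f\neq\bar g$ is a retraction of $k[G]_u$-bimodules onto $k[G]_u$. Apply it to the inverse.
\end{proof}

We use the following known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item {\rm(\cite{Sik87}; \cite[Theorem 5.3]{Fis} for general coefficients.)} For $u\neq0$, one has $H_1(G;k[G]_u)=0$ if and only if $u\in\Sigma(G)$. In particular, this condition does not depend on $k$.
\item {\rm(\cite[Theorem B1]{BNS}.)} If $u\ne0$ and $\ker u$ is finitely generated, then $u\in\Sigma(G)$.
\item {\rm(\cite[Theorem E]{BNS}, with Perelman's work.)} If $G=\pi_1(M)$ with $M$ as in Theorem \ref{main}, then $\Sigma(G)$ is the set of fibered classes.
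\end{enumerate}
\end{theorem}

Statement (1) fixes our sign convention. If $G'\subset G$ has finite index, then $k[G]_u=k[G']_u\otimes_{k[G']}k[G]$. By Shapiro's lemma, $u\in\Sigma(G)$ if and only if $u_{|G'}\in\Sigma(G')$.

\subsection{Twisted determinants}
Let $A\in\Mat_n(\Z[G])$ and $H\fin G$. We denote by $D^H_F(A)\in\Z[F]$ the determinant of right multiplication by $A$ on the free $\Z[F]$-module
$$\Z[F]\otimes_{\Z[H]}\Z[G]^n\approx(\Z[G/H][F])^n.$$
For $F=G/\ker u$ we write $D^H_u(A)$. These determinants have the following properties.

\smallskip
(D1) They commute with morphisms $F\to F'$. If $H\subset H'$, then $D^{H'}_F(A)$ divides $D^H_F(A)$, because $\Z[G/H]\to\Z[G/H']$ is onto with $\Z$-free kernel.

\smallskip
(D2) An element of $\Z[F]$ is a unit of $\Z[F]_u$ if and only if it is $u$-monic. Thus $D^H_F(A)$ is $u$-monic if and only if the image of $A$ is invertible over $\Z[G/H][F]_u$. It is $u$-monic as soon as $A$ is left invertible over $\Z[G]_u$, since right multiplication by $A$ is then onto.

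\smallskip
(D3) Let $G'\subset G$ have finite index, and let $A'$ be the matrix of right multiplication by $A$ on the free left $\Z[G']$-module $\Z[G]^n$. Then $D^H_F(A)=D^H_F(A')$ for $H\subset G'$. Moreover, $A$ is invertible over $k[G]_u$ if and only if $A'$ is invertible over $k[G']_u$.

\section{Computations in dimension three and reduction of the main result}\label{dimthree}

\subsection{Square presentation matrices}
The next lemma is a variant of the computations in \cite{Sik23}.

\begin{lemma}\label{square}
Assume that $G$ has a presentation with $q$ generators and $q-1$ relators, or is the group of a compact orientable $3$-manifold with empty or toroidal boundary. There is a finite set $\mathcal A$ of square matrices over $\Z[G]$ such that, for each $u\ne0$, some $A\in\mathcal A$ has the following properties.
\begin{enumerate}
\item $u\in\Sigma(G)$ if and only if $A$ is left invertible over $k[G]_u$.
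\item For all $H\fin G$ and all $F$ through which $u$ factors, $\tau\Delta^H_F(G)=\tau'D^H_F(A)$ with $\tau,\tau'$ $u$-monic. In particular, $c(\Delta^H(G,u))=c(D^H_u(A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
A manifold with nonempty toroidal boundary collapses to a $2$-complex of Euler characteristic zero, so it falls under the first case. In that case there is a partial free resolution of $\Z$,
$$\Z[G]^{q-1}\xrightarrow{\times D_2}\Z[G]^q\xrightarrow{\times D_1}\Z[G],$$
where $D_1$ is the column $(x_i-1)$ and the $x_i$ generate $G$. In the closed case, a Heegaard splitting gives such a resolution with $D_2$ of size $q\times q$, together with a row $D_3=(y_j-1)$ such that $D_3D_2=0$ and the $y_j$ generate $G$.

Choose $i$ with $u(x_i)\ne0$ and, in the closed case, $j$ with $u(y_j)\ne0$. Let $A$ be obtained from $D_2$ by deleting column $i$ and, in the closed case, row $j$. There are finitely many such matrices. Let $V$ be a right $\Z[G]$-module on which $x_i-1$ (and $y_j-1$) act bijectively. Forgetting the $i$-th coordinate identifies the $1$-cycles with $V^{q-1}$, and the relation $D_3D_2=0$ makes row $j$ redundant. Hence
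$$H_1(G;V)\approx V^{q-1}/V^{q-1}A.$$
Taking $V=k[G]_u$ proves (1).

For (2), let $T\subset\Z[F]$ be the multiplicative set of $u$-monic elements and take $V=T^{-1}\Z[F]\otimes_{\Z[H]}\Z[G]$. If $u(x)\neq0$, the determinant of $x-1$ on $V$ is a product of factors $\pm(\bar x^e-1)\in T$, so the formula applies. By Shapiro's lemma, $T^{-1}H_1(H;\Z[F])$ therefore has a square presentation matrix with determinant $D^H_F(A)$. Orders commute with localization of a UFD. Since divisors of elements of $T$ are in $T$, the units of $T^{-1}\Z[F]$ are the quotients of two elements of $T$. This proves (2).
\end{proof}

For these groups, (D1) and (D2) now give:
\begin{equation}\label{easy}
\begin{gathered}
u\in\Sigma(G)\ \Rightarrow\ c(\Delta^H(G,u))=1,\\
H\subset H'\ \Rightarrow\ c(\Delta^{H'}(G,u))\text{ divides }c(\Delta^H(G,u)).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{defone} from Theorem \ref{matrix}]
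Apply Theorem \ref{matrix}(1) to each $A\in\mathcal A$, and let $H$ be the intersection of the resulting subgroups. Suppose that $\Delta^H(G,u)$ is $u$-monic. By Lemma \ref{square}(2) and (D1), the matrix attached to $u$ is invertible over $\Z[G]_u$, so $u\in\Sigma(G)$. The converse is \eqref{easy}.
\end{proof}

\subsection{Proof of Theorem \ref{main} from Theorem \ref{matrix}}
Let $G'$ be the group of an orientable finite cover, and let $H\fin G$ be contained in $G'$. By definition $\Delta^H(G,u)=\Delta^H_F(G')$ with $F=G/\ker u$. So Lemma \ref{square}(2) for $G'$ gives $c(\Delta^H(G,u))=c(\Delta^H(G',u_{|G'}))$. In view of \eqref{easy}, we may therefore replace $M$ by any orientable finite cover, and it suffices to find $H$ such that $m$ divides $c(\Delta^H(G,u))$ for all nonzero $u\notin\Sigma(G)$.

We may assume $H^1(M;\R)\neq0$. Let $K$ be the field of fractions of $\Z[G/\ker u]$. Then $\Delta^H(G,u)=0$ if and only if $H_1(H;K)\neq0$. There are three cases.

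\smallskip
1) \emph{$M$ is prime and is not an irreducible closed graph manifold.} Then $G$ is virtually RFRS. This is clear for $S^1\times S^2$. For irreducible $M$ it follows from \cite{Agol08}, \cite{Agol13}, \cite{Wise}, \cite{Liu} and \cite{PW}; see \cite{AFW}. Apply Theorem \ref{matrix}(2) to each $A\in\mathcal A$ and each prime power $p^r$ dividing $m$, and let $H$ be the intersection of the resulting subgroups. If $u\notin\Sigma(G)$, the matrix attached to $u$ is not invertible over any $\F_p[G]_u$, by Lemma \ref{square}(1). Hence $m$ divides $c(\Delta^H(G,u))$.

\smallskip
2) \emph{$M$ is not prime.} Then $G=G_1*G_2$ with nontrivial factors, not both of order $2$. Since $G$ is residually finite \cite{AFW}, there is $H\fin G$ such that the indices $n_i=[G_i:G_i\cap H]$ satisfy $1/n_1+1/n_2<1$. With $e=[G:H]$, the group $H$ splits as a graph of groups with $e$ edges, trivial edge groups, and $e/n_1+e/n_2<e$ vertices. The Mayer--Vietoris sequence
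$$H_1(H;K)\to K^e\to\bigoplus_vH_0(H_v;K)$$
gives $H_1(H;K)\ne0$ for every $u$.

\smallskip
3) \emph{$M$ is an irreducible closed graph manifold, possibly geometric.} If $G$ is virtually polycyclic, every $u\neq0$ is in $\Sigma(G)$ by Theorem \ref{known}(2). Otherwise, after passing to a finite cover, $M$ is a union along incompressible tori (possibly none) of circle bundles $M_v\to S_v$, with $S_v$ orientable of genus $g_v\ge2$. This is standard for Seifert manifolds, and is \cite[Lemma 2.1]{KL} in the nongeometric case. Let $h_v$ be the class of the fiber of $M_v$.

Suppose that $u(h_v)\neq0$ for all $v$. The group of each piece and of each torus then contains a central element $h$ such that $h-1$ is invertible in $\Z[G]_u$. Its homology with coefficients in $\Z[G]_u$ therefore vanishes in all degrees. By Mayer--Vietoris, $u\in\Sigma(G)$.

So if $u\notin\Sigma(G)$, then $u(h_v)=0$ for some $v$, and the local system $K$ on $M_v$ comes from $S_v$. As $H_1(M_v;K)\to H_1(S_v;K)$ is onto, the composition
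$$H_1(M_v;K)\to H_1(M;K)\to H_1(M_v,\partial M_v;K)\to H_1(S_v,\partial S_v;K)$$
has the same image as $H_1(S_v;K)\to H_1(S_v,\partial S_v;K)$. If $S_v$ has $b$ boundary circles, this image has dimension at least $(2g_v-2+b)-b>0$. Hence $H_1(M;K)\ne0$, and we can take $H=G$. \qed

\begin{corollary}\label{multi}
Let $G$ and $H$ be as in Theorem \ref{main} or Theorem \ref{defone}, with $H$ contained in the group of an orientable cover in the first case. Let $F=H_1(G;\Z)/{\rm torsion}$. A nonzero $u$ is in $\Sigma(G)$ if and only if $\Delta^H_F(G)$ is $u$-monic.
\end{corollary}

\begin{proof}
Let $A$ be the matrix attached to $u$ (for the orientable cover in the first case). Then $\Delta^H_F(G)$ is $u$-monic if and only if $D^H_F(A)$ is. This holds for $u\in\Sigma(G)$ by (D2). Conversely, it implies that the image $D^H_u(A)$ is $u$-monic, hence that $u\in\Sigma(G)$.
\end{proof}

\begin{remark}\label{novanishing}
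Suppose that $M$ is orientable and has a fibered class. Its matrix $A$ has $D^H_F(A)\neq0$ for all $H$, and serves for all $u$ outside two hyperplanes. Thus, for each $H$, $\Delta^H(G,u)\ne0$ for all $u$ outside finitely many hyperplanes. If $M$ also has an open set of nonfibered classes, no single $H$ makes $\Delta^H(G,u)$ vanish on all the nonfibered integral classes.
\end{remark}

\section{Approximations of group rings}\label{approx}

Fix a nonprincipal ultrafilter on $\N$. The words ``almost all'' and ``ultraproduct'' refer to it. Consider a sequence of ring morphisms $\rho_j:k[G]\to\cO_j\subset\cU_j$, and let $\cO\subset\cU$ be the ultraproducts. We call this sequence an \emph{approximation} of $k[G]$ if the induced map $k[G]\to\cO$ is injective and there is a division subring $E\subset\cU$ with
$$E\cap\cO=k[G].$$

\begin{proposition}\label{transfer}
Let $(\rho_j)$ be an approximation of $k[G]$, let $A\in\Mat_n(k[G])$, and fix $F$. For almost all $j$ the following holds for every $u\in\Hom(F,\R)$: if $(\rho_j)_F(A)$ is invertible over $\cO_j[F]_u$, then $A$ is invertible over $k[G]_u$.
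\end{proposition}

\begin{proof}
We use induction on the rank of $F$. Write $A_j=(\rho_j)_F(A)$ and $A_F={\rm id}_F(A)\in\Mat_n(E[F])$. The ring $E[F]$ is a Noetherian domain, so it has a division ring of fractions.

Suppose that $A_F$ is not invertible over this division ring. Then $LA_F=0$ for some nonzero row $L$ over $E[F]$. For almost all $j$ we get $L_jA_j=0$ with $L_j\neq0$ over $\cU_j[F]$. Then $A_j$ is not invertible over $\cO_j[F]_u$ for any $u$, and there is nothing to prove.

Otherwise, $CA_F=b\,{\rm I}_n$ with $C\in\Mat_n(E[F])$ and $b\in E[F]\setminus\{0\}$. For $s\in{\rm supp}(b)$, let $V_s$ be the open set of those $u$ whose minimum on ${\rm supp}(b)$ is attained only at $s$. A class which lies in no $V_s$ takes the same value at two points of ${\rm supp}(b)$. So it factors through one of finitely many free Abelian quotients $F'$ of smaller rank. Since $\cO_j[F]_u$ maps to $\cO_j[F']_u$, these classes are covered by the induction hypothesis. It remains to treat one nonempty $V_s$.

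Multiplying $b$ and $C$ on the left by the inverse of the term of $b$ at $s$, we can assume that $b=1-a$, where every $u\in V_s$ is positive on ${\rm supp}(a)$. Set
$$X=\sum_{i\ge0}a^iC=\sum_{f\in F}X_ff,\qquad X_f\in\Mat_n(E).$$
Each $X_f$ is a finite sum of products of coefficients of $a$ and $C$, and does not depend on $u$. For every $u\in V_s$, $X$ is a matrix over $E[F]_u$ and $XA_F={\rm I}_n$. Taking $u\in V_s$ injective on $F$, so that $E[F]_u$ is a division ring, we see that $A_FX={\rm I}_n$ as well.

If all the $X_f$ have entries in $k[G]$, then $A$ is invertible over $k[G]_u$ for all $u\in V_s$, by Lemma \ref{diagonal}.

If not, some $X_{f_0}$ has an entry outside $\cO$, because $E\cap\cO=k[G]$. Represent the finitely many coefficients of $a$ and $C$ by sequences, to obtain $a_j$ and $C_j$ over $\cU_j[F]$. For almost all $j$, we have $C_jA_j=(1-a_j){\rm I}_n$, and the coefficient of $f_0$ in $X_j=\sum_ia_j^iC_j$ is not in $\Mat_n(\cO_j)$. For such $j$ and any $u\in V_s$, $X_j$ is a left inverse of $A_j$ over $\cU_j[F]_u$. An inverse of $A_j$ over $\cO_j[F]_u$ would be equal to $X_j$, so there is none.
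\end{proof}

\section{The case of poly-$\Z$ groups}\label{poly}

The induction requires twisted group rings. In this section, $\mu$ is a finite group of roots of unity, $\Lambda\subset\Zb$ is the ring it generates, and
$$1\to\mu\to G\to\Gamma\to1$$
is a central extension with $\Gamma$ poly-$\Z$. Let $R=\Lambda*\Gamma$ be the quotient of $\Lambda[G]$ which identifies the two copies of $\mu$. It is an iterated skew Laurent polynomial ring over $\Lambda$, hence a Noetherian domain.

A \emph{pair} in $R$ is a couple $(b,c)$ with $b\neq0$ and $c\notin bR$.

\begin{proposition}\label{polyprop}
For every pair $(b,c)$ in $R$, there is a ring morphism $\rho:R\to\Mat_e(\Zb)$, for some $e$, such that $\rho(G)$ is finite, $\det\rho(b)\neq0$ and $\rho(b)^{-1}\rho(c)\notin\Mat_e(\Zb)$.
\end{proposition}

\subsection{Characters of a normal Abelian subgroup}
The following trace argument is familiar from the theory of cyclotomic fields; compare \cite{Sin}.

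\begin{lemma}\label{independent}
Let $\ell$ be an odd prime, let $K$ be a number field or a finite field of characteristic $\neq\ell$, and let $e_1,\dots,e_s\in\Z_\ell$ be distinct. If $\xi\in\overline K$ is a root of unity whose order is a large enough power of $\ell$, then $\xi^{e_1},\dots,\xi^{e_s}$ are linearly independent over $K$.
\end{lemma}

\begin{proof}
Enlarge $K$ so that it contains the $\ell$-th roots of unity. Its roots of unity of $\ell$-power order form a finite group, of order $\ell^{r}$ say. If $\eta$ has order $\ell^{r+i}$ with $i\ge1$, then $\eta^{\ell^i}$ lies in $K$ and is not an $\ell$-th power there. So $\eta$ has minimal polynomial $X^{\ell^i}-\eta^{\ell^i}$, and its trace is zero. Also, $[K(\xi):K]$ is a power of $\ell$.

If the order of $\xi$ is large, no $\xi^{e_i-e_j}$ with $i\ne j$ lies in $K$. Multiplying a relation $\sum a_i\xi^{e_i}=0$ by $\xi^{-e_j}$ and taking the trace gives $[K(\xi):K]a_j=0$, so $a_j=0$.
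\end{proof}

Suppose that $G$ satisfies the following condition.

\smallskip
$(*)$ \emph{There are a nontrivial free Abelian normal subgroup $N\subset G$, a number field $L$ with ring of integers $O_L$, and an injective morphism $\lambda:N\to O_L$, such that $G/N\mu$ is poly-$\Z$ and $\lambda(gvg^{-1})=a(g)\lambda(v)$ for all $g\in G$, $v\in N$, with $a(g)\in O_L^\times$.}

\smallskip
Let $S=\Lambda[N]\subset R$. A character $\chi$ of $N$ of finite order extends $\Lambda$-linearly to $\chi:S\to\Zb$. We set $\chi^g(s)=\chi(gsg^{-1})$.

\begin{lemma}\label{commutative}
For every pair $(b,c)$ in $S$, there is a character $\chi$ of finite order such that $\chi^g(b)\neq0$ for all $g\in G$, and $\chi(c)/\chi(b)\notin\Zb$.
\end{lemma}

\begin{proof}
The field $L$ embeds in $\Q_\ell$ for infinitely many odd primes $\ell$, which we call \emph{good}. For such $\ell$, we view $\lambda$ as having values in $\Z_\ell$, and $a$ in $\Z_\ell^\times$. Let $\chi_0$ be a character of finite order and let $\xi$ be a root of unity of $\ell$-power order. Define $\chi(v)=\chi_0(v)\xi^{\lambda(v)}$. If $b=\sum b_vv$, then
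$$\chi^g(b)=\sum_vb_v\,\chi_0^g(v)\,(\xi^{a(g)})^{\lambda(v)}.$$
The numbers $b_v\chi_0^g(v)$ lie in a number field independent of $g$ and $\xi$, and $\xi^{a(g)}$ has the same order as $\xi$. By Lemma \ref{independent}, if this order is large, then $\chi^g(b)\neq0$ for all $g$.

The domain $S$ is Noetherian and normal, and $c/b\notin S$. Hence there is a prime ideal $P$ of height one such that $b/c=b'/c'$ with $b'\in P$ and $c'\notin P$. We have $\chi(c')=\chi(b')\cdot\chi(c)/\chi(b)$. So it suffices to choose $\ell$, $\chi_0$, and a morphism $\pi$ from $\Zb$ to a field such that, for all $\xi$ of large order,
$$\pi\chi(b')=0,\qquad\pi\chi(c')\neq0.$$

Suppose that $P\cap\Z=0$. Then $(S/P)[1/c']$ is a finitely generated domain of characteristic zero, so it has a morphism to $\overline\F_\ell$ for all but finitely many $\ell$. Take $\ell$ good, and let $\psi:S\to\overline\F_\ell$ be the resulting morphism. Extend $\psi_{|\Lambda}$ to $\pi:\Zb\to\overline\F_\ell$, and lift $\psi_{|N}$ to a character $\chi_0$ of finite order prime to $\ell$. Since $\pi(\xi)=1$, we have $\pi\chi=\psi$, as required.

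Suppose that $P\cap\Z=p\Z$ with $p$ prime. As $P$ has height one, $P=\mathfrak pS$ for a maximal ideal $\mathfrak p$ of $\Lambda$. Extend $\Lambda\to\Lambda/\mathfrak p$ to $\pi:\Zb\to\overline\F_p$, and take $\chi_0=1$ and $\ell\neq p$ good. Then $\pi\chi(b')=0$. Since $\pi(\xi)$ has the same order as $\xi$, Lemma \ref{independent} over $\Lambda/\mathfrak p$ gives $\pi\chi(c')\neq0$.
\end{proof}

\subsection{Skew Laurent extensions}
We say that a left module $W$ \emph{separates} a pair $(b,c)$ if $b$ acts injectively on $W$ and $cW\not\subset bW$.

Given nonzero elements $s_1,\dots,s_r$ of a Noetherian domain, there is $a\neq0$ such that $ab$ is a left multiple of each $s_i$. Then $(ab,ac)$ is a pair. A module which separates it also separates $(b,c)$, and all the $s_i$ act injectively on it.

\begin{lemma}\label{laurent}
Let $R_1$ be a Noetherian domain in which $2$ is a nonzero nonunit, and let $R_2=\bigoplus_{i\in\Z}R_1t^i$ be a skew Laurent polynomial ring. Let $\mathcal W$ be a family of $R_1$-modules, each isomorphic to its twist by conjugation by $t$. If every pair in $R_1$ is separated by some $W\in\mathcal W$, then every pair in $R_2$ is separated by $R_2\otimes_{R_1}W$ for some $W\in\mathcal W$.
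\end{lemma}

\begin{proof}
Let $(b,c)$ be a pair in $R_2$. We may multiply $b$ on the right by a power of $t$, and add to $c$ an element of $bR_2$. So let $b=b_0+\dots+b_dt^d$ with $b_0,b_d\neq0$. Let $\beta$ be the top degree of $c$. Among the elements of $c+bR_2$ of top degree at most $\beta$, all of which are nonzero, replace $c$ by one whose lowest degree $\alpha$ is maximal. Let $c_\alpha t^\alpha$ be its lowest term. Then
$$\beta-\alpha<d\qquad\text{or}\qquad c_\alpha\notin b_0R_1,$$
since otherwise subtracting some $brt^\alpha$ with $r\in R_1$ would increase $\alpha$.

The module $W_2=R_2\otimes_{R_1}W=\bigoplus_it^i\otimes W$ is graded, and each component is isomorphic to $W$ over $R_1$. If $b_0$ is injective on $W$, then $b$ is injective on $W_2$, and the lowest component of $by$ is $b_0$ times the lowest component of $y$.

If $\beta-\alpha<d$, choose $W\ne0$ on which $b_0$, $b_d$ and $c_\alpha$ are injective. This is possible by the remark before the lemma, applied to the pair $(2,1)$. The extreme degrees of a nonzero element of $bW_2$ differ by at least $d$. For $w\neq0$ homogeneous, $cw$ is nonzero and its extreme degrees differ by less than $d$. So $cw\notin bW_2$.

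If $c_\alpha\notin b_0R_1$, choose $W$ separating $(b_0,c_\alpha)$, and $w\in t^{-\alpha}\otimes W$ with $c_\alpha t^\alpha w\notin b_0(1\otimes W)$. Comparing lowest components shows that $cw\notin bW_2$.
\end{proof}

\subsection{Proof of Proposition \ref{polyprop}}
We use induction on the Hirsch length of $\Gamma$. If $\Gamma$ is trivial, take for $\rho$ the inclusion of $\Lambda$, which is integrally closed. Assume now that $\Gamma$ is infinite.

\smallskip
1) \emph{A reduction.} Let $R'$, with group $G'$, be another ring of the same type for which the proposition holds. Let $W$ be an $(R,R')$-bimodule which is free of finite rank $d$ over $R'$, and on which $G$ acts by monomial matrices with entries in $G'$. We claim that if $W$ separates $(b,c)$, then the conclusion holds for $(b,c)$.

Let $\varphi:R\to\Mat_d(R')$ be the action. Since $\varphi(b)$ is injective, it is invertible over the division ring of fractions of $R'$. So $Y\varphi(b)=b'{\rm I}_d$ with $Y\in\Mat_d(R')$ and $b'\neq0$. Since $cW\not\subset bW$, the matrix $\varphi(b)^{-1}\varphi(c)=b'^{-1}Y\varphi(c)$ is not in $\Mat_d(R')$. So some entry $c'$ of $Y\varphi(c)$ is not in $b'R'$.

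Let $\rho'$ be given by the proposition for $(b',c')$, and set $\rho=\rho'\circ\varphi$. Then $\rho(G)$ is finite and $\det\rho(b)\neq0$. The matrix $\rho(b)^{-1}\rho(c)$ has the nonintegral block $\rho'(b')^{-1}\rho'(c')$. This proves the claim.

Taking $W=R$, we see that $G$ may be replaced by any subgroup of finite index containing $\mu$.

\smallskip
2) \emph{We can assume $(*)$.} An infinite polycyclic group has a nontrivial free Abelian normal subgroup, and every polycyclic group is virtually poly-$\Z$ \cite[5.4.15]{Rob}. Among the nontrivial free Abelian normal subgroups $N$ of finite index subgroups containing $\mu$, choose one of minimal rank, and replace $G$ by the corresponding subgroup.

By the Lie--Kolchin--Mal'cev theorem \cite[15.1]{Rob}, a solvable linear group is virtually triangularizable. So after passing to a finite index subgroup containing $N\mu$, the group $G$ has a common eigenvector $\lambda\in\Hom(N,\overline\Q)\setminus\{0\}$. Its kernel is normal and of smaller rank than $N$, hence trivial. After scaling, $\lambda(N)\subset O_L$ for a number field $L$. The eigenvalues $a(g)\in L$ are units, being eigenvalues of automorphisms of $N$. A last passage to a finite index subgroup makes $G/N\mu$ poly-$\Z$.

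\smallskip
3) \emph{The induction step.} For a character $\chi$ of $N$ of finite order, let $\Lambda_\chi=\Lambda[\chi(N)]$, which is an $S$-module through $\chi$. The $G$-orbit of $\chi$ is finite. Let $W(\chi)$ be the direct sum of the modules $\Lambda_{\chi'}$ for $\chi'$ in this orbit. It is isomorphic to its twist by any element of $G$. By Lemma \ref{commutative}, every pair in $S$ is separated by some $W(\chi)$.

A poly-$\Z$ series of $G/N\mu$ gives a tower $S=R_0\subset R_1\subset\dots\subset R_h=R$ of skew Laurent extensions, whose variables are elements of $G$. The module $R_i\otimes_SW(\chi)$ is isomorphic to its twist by any element of $G$ normalizing $R_i$. Applying Lemma \ref{laurent} $h$ times, we find that the given pair $(b,c)$ in $R$ is separated by some $R\otimes_SW(\chi)$. This module is a finite direct sum of copies of $W=R\otimes_S\Lambda_\chi$, so $W$ separates $(b,c)$.

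Let $G_\chi\supset N\mu$ be the stabilizer of $\chi$, and let $R(G_\chi)\subset R$ be the subring it spans. Then
$$R'=R(G_\chi)\otimes_S\Lambda_\chi=\Lambda_\chi*(G_\chi/N\mu)$$
is a ring of the type considered in this section, and $G_\chi/N\mu$ has smaller Hirsch length than $\Gamma$. Moreover, $W=R\otimes_{R(G_\chi)}R'$ is free over $R'$, with basis a set of coset representatives of $G_\chi$, on which $G$ acts monomially. The induction hypothesis and 1) complete the proof. \qed

\begin{corollary}\label{polyapprox}
If $G$ is poly-$\Z$, then $\Z[G]$ has an approximation $\rho_j:\Z[G]\to\Mat_{e_j}(\Zb)\subset\Mat_{e_j}(\overline\Q)$ in which each $\rho_j(G)$ is finite.
\end{corollary}

\begin{proof}
Let $R=\Z[G]$. Write $R\setminus\{0\}$ as an increasing union of finite sets $B_j$ containing $1$ and $2$. For each pair $(b,c)$ with $b,c\in B_j$, choose $a\neq0$ such that $ab$ is a left multiple of every element of $B_j$, and apply Proposition \ref{polyprop} to $(ab,ac)$. Let $\rho_j$ be the direct sum of these representations. All the elements of $\rho_j(B_j)$ are invertible over $\overline\Q$, and $\rho_j(b)^{-1}\rho_j(c)$ is nonintegral for each of these pairs. Hence the division ring of fractions $E$ of $R$ embeds in $\cU$, and $b^{-1}c\in\cO$ implies $c\in bR$.
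\end{proof}

\section{Passing to a poly-$\Z$ quotient}\label{residual}

We call \emph{admissible series} a sequence of normal subgroups $G=G_0\supset G_1\supset\cdots$ with trivial intersection, such that each $L_i=G_i/G_{i+1}$ is free Abelian of finite rank and $L_0=H_1(G;\Z)/{\rm torsion}$.

If $G$ is residually poly-$\Z$, it has an admissible series. Indeed, subgroups and finite products of poly-$\Z$ groups are poly-$\Z$. So there is a decreasing sequence of normal subgroups with poly-$\Z$ quotients and trivial intersection, starting with $G$ and $G_1$. Refine each of its steps by the rational derived series, which is characteristic and, for a poly-$\Z$ group, finite.

If $G$ is RFRS, we can take $G_{i+1}=\ker(H_i\to H_1(H_i;\Q))$, since then $G_{i+1}/G_{i+2}\subset H_{i+1}/G_{i+2}$. In this case all the groups $G/G_j$ are virtually Abelian; compare \cite{OS}.

\begin{proposition}\label{resapprox}
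Let $(G_i)$ be an admissible series, let $\cO_j=k[G/G_j]$, and let $\cU_j$ be its division ring of fractions. The projections $k[G]\to\cO_j$ form an approximation of $k[G]$.
\end{proposition}

\begin{proof}
For $j\ge i$, let $\cO^i_j=k[G_i/G_j]$, and let $\cU^i_j\subset\cU_j$ be its division ring of fractions. Let $\cO^i\subset\cU^i$ be their ultraproducts over $j$. Then $\cU^i$ is a division ring, and $k[G_i]$ embeds in $\cO^i$. Let $E^i$ be the smallest division subring of $\cU^i$ containing $k[G_i]$. All these rings are normalized by $G$. We must show that $E^0\cap\cO^0=k[G]$.

Choose lifts $\tilde f\in G_i$ of the elements $f\in L_i$. Clearing denominators shows that they are linearly independent over $\cU^{i+1}_j$ for $j>i$, hence over $\cU^{i+1}$. So $E^{i+1}$ and $G_i$ generate a crossed product $E^{i+1}*L_i$. This is a Noetherian domain, and its division ring of fractions is $E^i$.

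\smallskip
1) \emph{Every $x\in E^i\cap\cO^i$ is a finite sum $\sum x_f\tilde f$ with $x_f\in E^{i+1}\cap\cO^{i+1}$.}

Let $x\ne0$, and write $ax=b$ with $a,b\in E^{i+1}*L_i$ nonzero. For almost all $j$, we have $a_jx_j=b_j$ in $\cU_j^{i+1}*L_i$, where $a_j$ and $b_j$ have the same supports in $L_i$ as $a$ and $b$. The maximum and the minimum of a coordinate of $L_i\approx\Z^d$ on the support are additive under products. So the supports of almost all $x_j$ lie in a fixed finite set $B$, and
$$x=\sum_{f\in B}\tilde fy_f,\qquad y_f\in\cO^{i+1}.$$
The equation $ax=b$ is a finite linear system for the $y_f$, with coefficients in $E^{i+1}$. It has a unique solution over $\cU^{i+1}$, so by Gaussian elimination this solution lies in $E^{i+1}$. Take $x_f=\tilde fy_f\tilde f^{-1}$.

\smallskip
2) \emph{Elements with controlled coefficients.} Let $\psi:L_i\to\R$ be an injective morphism. The series $\sum x_f\tilde f$, $x_f\in E^{i+1}$, with finitely many terms in each set $\{\psi\le C\}$, form a division ring. It contains $E^{i+1}*L_i$, hence $E^i$. So each $x\in E^i$ has a \emph{$\psi$-expansion}.

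Let $\kappa$ be the field of fractions of $k$. For $s\in\N$, define $T^i_s\subset E^i$ as follows. If $i\ge s$, set $T^i_s=\kappa[G_i]$. If $i<s$, let $T^i_s$ be the set of those $x\in E^i$ whose $\psi$-expansion has all its coefficients in $T^{i+1}_s$, for every injective $\psi$.

Conjugation by $G$ permutes the morphisms $\psi$. By descending induction on $i$, it follows that $T^i_s$ is a subring normalized by $G$, that it contains $\kappa[G_i]$ and $T^{i+1}_s$, and that $T^i_s\subset T^i_{s+1}$. Set $T^i=\bigcup_sT^i_s$. We claim:

\smallskip
$(\dagger)$ \emph{Let $x\in T^i$ be nonzero. If for every $\psi$ the leading coefficient of the $\psi$-expansion of $x$ is invertible in $T^{i+1}$, then $x$ is invertible in $T^i$.}

\smallskip
Write $x=a^{-1}b$ with $a,b\in E^{i+1}*L_i$. Every leading term of $x$ is the inverse of a term of $a$ times a term of $b$. So there are only finitely many leading coefficients as $\psi$ varies. Choose $s>i$ such that $x\in T^i_s$ and the inverses of these coefficients are all in $T^{i+1}_s$. For each $\psi$, the $\psi$-expansion of $x^{-1}$ is given by a geometric series, whose coefficients lie in $T_s^{i+1}$. This proves $(\dagger)$.

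\smallskip
3) \emph{We have $T^0=E^0$.} We first show that a nonzero $x\in\kappa[G_i]$ is invertible in $T^i$, by induction on the size of its support, for all $i$ at once. This is clear for size one. Otherwise, multiplying by an element of $G_i$, assume that $1\in{\rm supp}(x)$. Let $i'\ge i$ be maximal such that ${\rm supp}(x)\subset G_{i'}$. The coefficients of $x$ with respect to $L_{i'}$ lie in $\kappa[G_{i'+1}]$ and have smaller supports. By induction and $(\dagger)$, $x$ is invertible in $T^{i'}\subset T^i$.

For fixed $s$, descending induction from $i=s$ and $(\dagger)$ now show that every nonzero element of $T^i_s$ is invertible in $T^i$. Thus $T^0$ is a division ring containing $k[G]$, and $T^0=E^0$.

\smallskip
4) \emph{Conclusion.} Let $x\in E^0\cap\cO^0$, and choose $s$ with $x\in T^0_s$. The finite sum given by 1) is the $\psi$-expansion of $x$ for every $\psi$, so its coefficients lie in $T^1_s\cap\cO^1$. Repeating this $s$ times gives $x\in\kappa[G]$. The support of $x$ injects into $G/G_j$ for large $j$, and $x\in\cO^0$. So the coefficients of $x$ are in $k$.
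\end{proof}

\begin{corollary}\label{quotient}
Let $(G_i)$ be an admissible series and $A\in\Mat_n(k[G])$. There is $j\ge1$ such that, for every $u\in\Hom(G,\R)$, $A$ is invertible over $k[G]_u$ if and only if its image is invertible over $k[G/G_j]_u$.
\end{corollary}

\begin{proof}
Every $u$ factors through $F=G/G_1$. There are ring morphisms $k[G]_u\to k[G/G_j]_u\to\cO_j[F]_u$. Apply Propositions \ref{resapprox} and \ref{transfer}.
\end{proof}

\section{Proof of Theorem \ref{matrix}}\label{final}

By (D1), if the conclusion holds for a subgroup $H$, it holds for all smaller ones; for the ``only if'' in (1) we use (D2), which applies to every $H$. By (D3), and passing to normal cores, we may therefore replace $G$ by a subgroup of finite index. So we assume that $G$ is residually poly-$\Z$ in (1), and RFRS in (2).

We then apply Corollary \ref{quotient}, with $k=\Z$ in (1) and $k=\F_p$ in (2). If $H\supset G_j$, then $D^H_u(A)$ can be computed in $G/G_j$. So we may replace $G$ by $G/G_j$, which is poly-$\Z$ in (1) and virtually Abelian in (2). The assertion on solvability follows, since finite quotients of poly-$\Z$ groups are solvable.

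\subsection{Proof of (1)}
It remains to prove the ``if'' part for $G$ poly-$\Z$. We show by induction on the rank that, for each free Abelian quotient $F$ of $G$, some $H$ works for all nonzero $u\in\Hom(F,\R)$. In rank zero there is nothing to prove.

By Corollary \ref{polyapprox} and Proposition \ref{transfer}, there is $\rho:\Z[G]\to\Mat_e(\Zb)$ with $\rho(G)$ finite and with the following property: for every $u\in\Hom(F,\R)$, if $\rho_F(A)$ is invertible over $\Mat_e(\Zb)[F]_u$, then $A$ is invertible over $\Z[G]_u$. Let $H'$ be the kernel of $\rho$ on $G$, and let $P=D^{H'}_F(A)$.

Suppose that $u$ is injective on ${\rm supp}(P)$ and that $D^{H'}_u(A)$ is $u$-monic. The latter is the image of $P$, so $P$ is $u$-monic. By (D2), $A$ is invertible over $\Z[G/H'][F]_u$. Since $\rho$ factors through $\Z[G/H']$, the matrix $\rho_F(A)$ is invertible over $\Mat_e(\Zb)[F]_u$. Hence $A$ is invertible over $\Z[G]_u$.

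The classes which are not injective on ${\rm supp}(P)$ factor through finitely many free Abelian quotients of $F$ of smaller rank. Let $H$ be the intersection of $H'$ with the subgroups which the induction hypothesis gives for them. By (D1), $H$ works for all nonzero $u\in\Hom(F,\R)$. Taking $F=H_1(G;\Z)/{\rm torsion}$ proves (1). \qed

\subsection{Proof of (2)}
By (D3) again, we can assume that $G=\Z^d$ with $d\ge1$. Let $P=\det A=\sum a_gg\in\Z[G]$. Diagonalizing the regular representation of $G/H$ gives
\begin{equation}\label{product}
D^H_u(A)=\prod_{\chi\in\Hom(G/H,\Zb^\times)}P_\chi,\qquad P_\chi=\sum_ga_g\chi(g)\bar g\in\Zb[G/\ker u].
\end{equation}
We may assume $P\neq0$. As in \cite{FV15}, we choose characters at which the face polynomials of $P$ do not vanish. Here they must also vanish modulo a prime above $p$.

Fix a morphism $\pi:\Zb\to\overline\F_p$. Let $u\neq0$ be such that $A$ is not invertible over $\F_p[G]_u$, and set $f={\rm in}_u(P)\ne0$. Only finitely many $f$ occur as $u$ varies. The reduction of $f$ modulo $p$ is not a nonzero monomial, since otherwise $P$ would be a unit of $\F_p[G]_u$. So it has a zero in $\Hom(G,\overline\F_p^\times)$. Lift this zero to a character $\chi_0$ of finite order.

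The characters $\psi$ of $p$-power order are Zariski dense in the torus $\Hom(G,\overline\Q^\times)$, and satisfy $\pi\psi=1$. So infinitely many of the characters $\chi=\chi_0\psi$ satisfy
$$\chi(f)\neq0,\qquad\pi\chi(f)=0.$$
Choose $r$ of them in distinct Galois orbits. Do this for each $f$, and let $H$ be the intersection of the kernels of all the chosen characters.

Let $u$ and $f$ be as above, and group the factors of \eqref{product} by Galois orbits. Each orbit contributes an element of $\Z[G/\ker u]$. For each of the $r$ orbits chosen for $f$, the $u$-minimal coefficient of this element is the product of the nonzero numbers $\chi'(f)$ over the orbit. It is a rational integer killed by $\pi$, hence a multiple of $p$. Since $c$ is multiplicative, $p^r$ divides $c(D^H_u(A))$. \qed

\medskip
This completes the proofs of Theorems \ref{main} and \ref{defone}.

\begin{remark}\label{BS}
In Theorem \ref{matrix}(1), ``poly-$\Z$'' cannot be replaced by ``finite'', even if all $H$ are used. The group $G=\langle x,t\mid txt^{-1}=x^6\rangle$ is torsion-free, metabelian and residually finite. Take $u(t)=1$, $u(x)=0$ and $A=1-x+x^2$.

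In a finite quotient, $x$ has order $e$ prime to $6$. If $\omega$ is a primitive sixth root of unity, then $\prod_{\zeta^e=1}(1-\zeta+\zeta^2)=|\omega^e-1|^2=1$. Thus $D^H_u(A)=1$ for all $H$. But an inverse of $A$ in $\Z[G]_u$ would give one in $\Z[\ker u]$. There is none, because $\ker u\approx\Z[1/6]$ is torsion-free Abelian and its group ring has only trivial units.
\end{remark}

\end{document}
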